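\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Magnetic Calder\'on--Vaillancourt Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iftimie, M\u antoiu and Purice proved that magnetic Weyl operators with symbols in $S^0_{\rho,\rho}$, $0\le\rho<1$, are bounded in $L^2(\R^n)$ when the magnetic field is bounded with all its derivatives. We give a direct proof for the whole range of $\rho$, based on an ordered product of resolvents of the magnetic momenta. It uses no almost orthogonality lemma and no frame, and it does not assume the non-magnetic theorem. The number of derivatives required does not depend on $\rho$. We also give a short proof of the other basic theorem of the calculus, on the composition of symbols, with a closed formula for the terms of the asymptotic development.
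\end{abstract}

\section*{Introduction}

The Weyl calculus gives a meaning to functions of the position and momentum operators in $L^2(\R^n)$. In a magnetic field $B=dA$ the momenta are $\Pi_j=D_j-A_j$. Each of them is unitarily equivalent to $D_j$, but they cannot be diagonalized together, because
$$
[\Pi_j,\Pi_k]=iB_{jk}.
$$
A gauge covariant calculus for these operators was introduced in \cite{KO} and \cite{MP}. It consists of a quantization $f\mapsto\Op^A(f)$ and a product $f\circ^Bg$, both recalled below.

The theory for H\"ormander symbols is due to Iftimie, M\u antoiu and Purice \cite{IMP}. Our main subject is their magnetic Calder\'on--Vaillancourt theorem \cite[Theorem 3.1]{IMP}: $\Op^A(f)$ is bounded in $L^2$ for $f\in S^0_{\rho,\rho}$, $0\le\rho<1$. Their calculus rests on this result and on the composition theorem \cite[Theorem 2.6]{IMP}, so we prove the latter too. We do not revisit their applications to Sobolev spaces, self-adjointness and the limiting absorption principle.

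Several proofs of boundedness are known. In \cite{IMP} the operator is written as an integral $\int T_\xi\,d\xi$. The products $T_\xi T_\eta^*$ are estimated by means of magnetic fluxes through triangles, and the Cotlar--Knapp--Stein lemma is applied. The proofs by generalized matrices \cite{CGSS} and by magnetic Gabor frames \cite{CHP} localize in a lattice of cubes and use Fourier series in each cube. They cover $\rho=0$ only. Nielsen, Peluso and Thorn \cite{NPT} use cubes and Fourier series to transfer $L^p$ bounds from the non-magnetic operator to the magnetic one. Their argument needs $\rho>0$ and takes the non-magnetic theorem as an input.

The proof given here starts from the identity
$$
\int_\R\big\|(1+i(\Pi_j-s))^{-1}u\big\|^2\,ds=\pi\|u\|^2 .
$$
It can be applied to a product of $n$ resolvents, one for each $\Pi_j$, by removing the factors one at a time from the left. No two factors are ever interchanged, so the magnetic field plays no role. For $\rho>0$ the resolvents must have a width comparable to $\jp\xi^\rho$. In the cone where $|\xi_1|$ is the largest coordinate we may take the width $\jp{\xi_1}^\rho$, which stays constant until the last integration. The theorem then follows from the inequalities of Young and Cauchy--Schwarz.

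Several ingredients are borrowed. The preliminary integration by parts in $\xi$ goes back to Calder\'on and Vaillancourt \cite{CV} and is also the first step in \cite{IMP}. For $B=0$, the idea of replacing almost orthogonality by Plancherel's theorem and the Cauchy--Schwarz inequality is found in the work of Cordes \cite{Co}, Kato \cite{Ka} and, closest to the present form, Hwang \cite{Hw}. What seems to be new is the use of ordered products of non-commuting resolvents, with an order and a width adapted to each cone. For the composition theorem we follow the classical treatment of oscillatory integrals (see \cite{Ku}). Taylor expansions of the magnetic product were obtained for $\delta=0$ by Lein \cite{Le}.

Section 1 contains the definitions and one computation with the magnetic phase. Section 2 treats composition. One Taylor formula and one weighted estimate replace the recursion, the refined flux identities and the four integration regions of \cite{IMP}. Section 3 contains the proof of $L^2$-continuity and depends only on Subsections 1.1 and 1.2. It ends with two examples showing that the constant in the norm estimate, written as $c(n)$ in \cite{IMP}, has to depend on $\rho$ and $B$ as well.

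\section*{Notations and conventions}

Points of the phase space $\Xi=\R^n\times\R^n$ are written $X=(x,\xi)$, $Y=(y,\eta)$, $Z=(z,\zeta)$. We set $D_j=-i\partial_j$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. The scalar product and the norm of $L^2(\R^n)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, the unitary Fourier transformation is $\mathcal F$, and $\mathcal S$ is the Schwartz space. A smooth function is in $BC^\infty$ (in $C^\infty_{\rm pol}$) if it is bounded (polynomially bounded) together with each of its derivatives.

For $m\in\R$ and $\rho,\delta\in[0,1]$, the class $S^m_{\rho,\delta}$ consists of the $f\in C^\infty(\Xi)$ with
$$
|\partial_x^\alpha\partial_\xi^\beta f(x,\xi)|\le C_{\alpha\beta}\jp\xi^{m+\delta|\alpha|-\rho|\beta|}\qquad\text{for all }\alpha,\beta .
$$
We fix $\chi\in C_0^\infty(\Xi)$ equal to $1$ near $0$ and put $f_\epsilon(X)=\chi(\epsilon X)f(X)$ for $0<\epsilon\le1$. Since $|\partial_x^\alpha\partial_\xi^\beta[\chi(\epsilon X)]|\le C_{\alpha\beta}\jp\xi^{-|\beta|}$, the truncations $f_\epsilon$ satisfy the same estimates as $f$, up to factors depending only on $n,\alpha,\beta$.

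\section{Preliminaries}

\subsection{The magnetic field}

Throughout, $A_1,\dots,A_n\in C^\infty_{\rm pol}(\R^n)$ are real and $B_{jk}=\partial_jA_k-\partial_kA_j$ belongs to $BC^\infty(\R^n)$. We write $\|B\|_N=\max_{j,k,\,|\gamma|\le N}\sup|\partial^\gamma B_{jk}|$. If $\varphi_j\in C^\infty_{\rm pol}$ is the primitive of $A_j$ in the variable $x_j$ that vanishes for $x_j=0$, then
\begin{equation}\label{gauge}
\Pi_j=e^{i\varphi_j}D_je^{-i\varphi_j},
\end{equation}
and the factors $e^{\pm i\varphi_j}$ preserve $\mathcal S$.

\subsection{The magnetic quantization}

Let
$$
\Gamma(x,y)=\int_0^1(y-x)\cdot A(x+s(y-x))\,ds,\qquad
E_\xi(x,y)=e^{i(x-y)\cdot\xi-i\Gamma(x,y)} .
$$
For $u,v\in\mathcal S$ one defines
\begin{equation}\label{Op}
(\Op^A(f)u,v)=(2\pi)^{-n}\iiint E_\xi(x,y)f\Big(\frac{x+y}2,\xi\Big)u(y)\overline{v(x)}\,dx\,dy\,d\xi .
\end{equation}
Integrating first in $x-y$ turns the right side into the pairing of $f$ with a Schwartz function on $\Xi$. This gives \eqref{Op} a meaning for every symbol, and shows that $(\Op^A(f_\epsilon)u,v)\to(\Op^A(f)u,v)$ as $\epsilon\to0$.

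The field will enter the proof of boundedness only through the functions
$$
G_j(x,y)=\sum_k(y_k-x_k)\int_0^1(1-s)B_{jk}(x+s(y-x))\,ds .
$$
They clearly satisfy
\begin{equation}\label{G}
|\partial_{x,y}^\gamma G_j(x,y)|\le C_\gamma\|B\|_{|\gamma|}\jp{x-y}.
\end{equation}

\begin{lemma}\label{phase}
Let $T:\mathcal S\to\mathcal S'$ have the kernel $E_\xi\,g$, with $g\in C^\infty_{\rm pol}(\R^{2n})$. Then $(\Pi_j-\xi_j)T$ and $T(\Pi_j-\xi_j)$ have, respectively, the kernels
$$
E_\xi\,\big(D_{x_j}-G_j(x,y)\big)g\qquad\text{and}\qquad -E_\xi\,\big(D_{y_j}+G_j(y,x)\big)g .
$$
\end{lemma}

\begin{proof}
Put $x(s)=x+s(y-x)$. Using $\partial_jA_k=\partial_kA_j+B_{jk}$ we get
$$
\partial_{x_j}\Gamma=\int_0^1\Big[-A_j(x(s))+(1-s)\frac d{ds}A_j(x(s))\Big]ds+G_j=-A_j(x)+G_j .
$$
This gives the first formula. The second follows by taking adjoints, since $\overline{E_\xi(y,x)}=E_\xi(x,y)$.
\end{proof}

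\subsection{The magnetic Moyal product}

For $f,g\in\mathcal S(\Xi)$, the product corresponding to $\Op^A(f)\Op^A(g)$ is defined in \cite{MP}, \cite{IMP} by
\begin{equation}\label{moyal}
(f\circ^Bg)(X)=\pi^{-2n}\iint e^{-2i(\eta\cdot z-\zeta\cdot y)}\,a_X\,dY\,dZ,
\end{equation}
where
$$
a_X=\omega_B(x,y,z)f(X-Y)g(X-Z),\qquad \omega_B=e^{-4iF_B},
$$
$$
F_B=\sum_{j,k}y_j(z_k-y_k)\int_0^1\!\!\int_0^1sB_{jk}\big(x-y-z+2sy+2st(z-y)\big)\,ds\,dt .
$$
For symbols, \eqref{moyal} is an oscillatory integral: it means the limit of $f_\epsilon\circ^Bg_{\epsilon'}$ as $\epsilon,\epsilon'\to0$, whose existence is proved below. (The extension by duality in \cite{MP} is the corresponding iterated limit in $\mathcal S'$.) Every derivative of $F_B$ is $O(\jp{(y,z)}^2)$, so
\begin{equation}\label{omega}
|\partial_{x,y,z}^\gamma\omega_B|\le C_\gamma\jp{(y,z)}^{2|\gamma|}.
\end{equation}

\section{The magnetic composition of symbols}

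We regard $a_X$ as a function of $w=(y,z)$ and $\theta=(2\zeta,-2\eta)$, and set
$$
P=i\nabla_w\cdot\nabla_\theta=\frac1{2i}(\nabla_\eta\cdot\nabla_z-\nabla_\zeta\cdot\nabla_y),
$$
$$
I_t[b]=(2\pi)^{-2n}\int\Big(\int e^{iw\cdot\theta}b(tw,\theta)\,d\theta\Big)dw,\qquad0\le t\le1 .
$$
Thus \eqref{moyal} reads $(f\circ^Bg)(X)=I_1[a_X]$.

\subsection{A stationary phase lemma}

\begin{lemma}\label{stat}
Let $b\in C_0^\infty(\R^{2n}\times\R^{2n})$.
\begin{enumerate}
\item For every $k\ge1$,
\begin{equation}\label{taylor}
I_1[b]=\sum_{j<k}\frac{(P^jb)(0,0)}{j!}+\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\,I_t[P^kb]\,dt .
\end{equation}
\item Let $0\le\delta<1$, $M\ge0$, $\mu\ge1$ and $\kappa=\jp{\theta/\mu}$. Suppose that
\begin{equation}\label{amp}
|\partial_w^\gamma\partial_\theta^\nu b|\le C_{\gamma\nu}\,\mu^{|\gamma|}\jp w^{M+2|\gamma|}\kappa^{M+\delta|\gamma|}\qquad\text{for all }\gamma,\nu .
\end{equation}
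Then $|I_t[b]|\le C\mu^{2n}$ for $0<t\le1$, where $C$ depends only on $n,\delta,M$ and finitely many $C_{\gamma\nu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The inner integral in $I_t[b]$ and its $t$-derivatives decay rapidly in $w$, uniformly in $t$. Hence $I_t[b]$ is smooth on $[0,1]$. Fourier inversion gives $I_0[b]=b(0,0)$, and an integration by parts in $\theta$ gives $\frac d{dt}I_t[b]=I_t[Pb]$. So \eqref{taylor} is Taylor's formula.

2. Integrating by parts in $w$ and then in $\theta$, we write $(2\pi)^{2n}I_t[b]$ as
\begin{equation}\label{parts}
\iint e^{iw\cdot\theta}\jp w^{-2L}(1-\Delta_\theta)^L\Big\{\kappa^{-2N}(1-\mu^{-2}\Delta_w)^N[b(tw,\theta)]\Big\}\,dw\,d\theta .
\end{equation}
As $\mu\ge1$, we have $|\partial_\theta^\nu\kappa^{-2N}|\le C\kappa^{-2N}$. The integrand is therefore bounded by $C\jp w^{M+4N-2L}\kappa^{M-2N(1-\delta)}$. Choose first $N$ and then $L$ so that both exponents are less than $-2n$, and integrate.
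\end{proof}

\subsection{The asymptotic development}

\begin{theorem}\label{comp}
Let $0\le\delta<\rho\le1$, $f\in S^{m_1}_{\rho,\delta}$, $g\in S^{m_2}_{\rho,\delta}$ and $m=m_1+m_2$. Put $h_j(X)=\frac1{j!}(P^ja_X)(0,0)$, so that $h_0=fg$. Then $f\circ^Bg\in S^m_{\rho,\delta}$ and, for all $j\ge0$ and $k\ge1$,
$$
h_j\in S^{m-j(\rho-\delta)}_{\rho,\delta},\qquad
R_k:=f\circ^Bg-\sum_{j<k}h_j\in S^{m-k(\rho-\delta)}_{\rho,\delta}.
$$
\end{theorem}

\begin{proof}
We first replace $f,g$ by $f_\epsilon,g_{\epsilon'}$. All constants will be independent of $\epsilon$, $\epsilon'$ and $X$. Take $\mu=\jp\xi^\delta$, and let $\xi'$ be either $\xi-\eta$ or $\xi-\zeta$. Then $|\jp{\xi'}-\jp\xi|\le|\theta|\le\jp\xi^\delta\kappa$, whence
\begin{equation}\label{peetre}
(2\kappa)^{-1/(1-\delta)}\le\jp{\xi'}/\jp\xi\le2\kappa .
\end{equation}
(For the lower bound, note that $\jp\xi\le2\jp{\xi'}$ or $\jp\xi\le2\jp\xi^\delta\kappa$.)

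Fix $k\ge0$, $\alpha$ and $\beta$, and set
$$
b=P^k\partial_x^\alpha\partial_\xi^\beta a_X,\qquad r=m-k(\rho-\delta)+\delta|\alpha|-\rho|\beta| .
$$
By Leibniz' rule, $b$ is a linear combination of products $\omega'f'(X-Y)g'(X-Z)$. Here $\omega',f',g'$ are derivatives of $\omega_B,f,g$, and the orders of the symbols $f'$ and $g'$ add up to at most $r$. By \eqref{omega} and \eqref{peetre}, each product is bounded by $C\jp\xi^r\jp w^M\kappa^M$ for some $M$. A further derivative in $\theta$ does not worsen this bound. A further derivative in $w$ costs a factor $\jp w^2$ or a factor $\jp{\xi'}^\delta\le2\mu\kappa^\delta$. Thus $\jp\xi^{-r}b$ satisfies \eqref{amp}. Evaluating at $w=\theta=0$, and applying Lemma \ref{stat}, we get respectively
$$
|\partial_x^\alpha\partial_\xi^\beta h_k|\le C\jp\xi^r,\qquad
|\partial_x^\alpha\partial_\xi^\beta R_k|\le C\jp\xi^{r+2n\delta},
$$
where $R_0=f\circ^Bg$.

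Now let $\epsilon,\epsilon'\to0$. By dominated convergence in \eqref{parts}, all derivatives of $f_\epsilon\circ^Bg_{\epsilon'}$ converge pointwise. They are locally uniformly bounded, so the convergence holds in $C^\infty(\Xi)$, and the estimates pass to the limit. The loss $2n\delta$ is removed by writing $R_k=h_k+\dots+h_{l-1}+R_l$ with $(l-k)(\rho-\delta)\ge2n\delta$.
\end{proof}

\begin{remark}
The $h_j$ coincide with the recursively defined terms of \cite[Theorem 2.6]{IMP}. Split $P=P_0+P_1$, where the $w$-derivative falls on $fg$ in $P_0$ and on $\omega_B$ in $P_1$. These two operations commute. In the variables $s_l=t_1\cdots t_l$, the $j$-th term of \cite{IMP} is the value at $w=\theta=0$ of
$$
\int_{1>s_1>\dots>s_j>0}\ \prod_{l=1}^j(2s_lP_0+P_1)\,a_X\,ds .
$$
The integrand is symmetric in the $s_l$, so the integral equals $\frac1{j!}P^ja_X$.
\end{remark}

\section{$\boldsymbol{L^2}$-continuity}

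In this section $C$ denotes constants that depend only on $n$.

\begin{theorem}\label{main}
Let $0\le\rho<1$ and $f\in S^0_{\rho,\rho}$. Then $\Op^A(f)$ extends to a bounded operator in $L^2(\R^n)$, and
\begin{equation}\label{bound}
\|\Op^A(f)\|\le\frac C{1-\rho}\,(1+\|B\|_{2n})^{2n}\,|f|_\rho,
\end{equation}
where
$$
|f|_\rho=\max_{|\alpha|\le2n,\ |\beta|\le4n}\ \sup_{\Xi}\ \jp\xi^{\rho(|\beta|-|\alpha|)}|\partial_x^\alpha\partial_\xi^\beta f| .
$$
\end{theorem}

The proof needs one lemma. Put $\ell(s)=\jp s^\rho$ for $s\in\R$. For $\xi\in\R^n$ we write $\ell=\ell(\xi_1)$ and define
$$
L_j=1+i\ell^{-1}(\Pi_j-\xi_j),\qquad u_\xi=L_n^{-1}\cdots L_1^{-1}u .
$$
By \eqref{gauge}, each $L_j$ is a bijection of $\mathcal S$, and $u_\xi\in L^2$ depends continuously on $\xi$.

\begin{lemma}\label{square}
For every $u\in\mathcal S$,
$$
\int_{\R^n}\ell^{-n}\|u_\xi\|^2\,d\xi\le\frac{20\,\pi^{n-1}}{1-\rho}\,\|u\|^2 .
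$$
\end{lemma}

\begin{proof}
By \eqref{gauge} and Plancherel's theorem, for $\psi\in\mathcal S$,
\begin{equation}\label{planch}
\ell^{-1}\|L_j^{-1}\psi\|^2=\int\frac{\ell}{\ell^2+(\xi_j-\tau_j)^2}\,\big|\mathcal F(e^{-i\varphi_j}\psi)(\tau)\big|^2\,d\tau .
\end{equation}
Let $j\ge2$ and $\psi=L_{j-1}^{-1}\cdots L_1^{-1}u$. Neither $\ell$ nor $\psi$ depends on $\xi_j$, so the integral of \eqref{planch} over $\xi_j$ is $\pi\|\psi\|^2$. We integrate over $\xi_n,\dots,\xi_2$, in this order, and then use \eqref{planch} with $j=1$:
$$
\int\ell^{-n}\|u_\xi\|^2\,d\xi\le\pi^{n-1}\|u\|^2\,\sup_{t\in\R}\int_\R\frac{\ell(s)\,ds}{\ell(s)^2+(s-t)^2}.
$$
Put $r=|s-t|$ and $h=\ell(t)\ge1$. Then $\ell(s)\le(\jp t+r)^\rho\le h+r^\rho$. Also $|\ell'|\le1$, so $(h+r)^2\le(\ell(s)+2r)^2\le5(\ell(s)^2+r^2)$. Hence the last integral is at most
$$
10\int_0^\infty\frac{h+r^\rho}{(h+r)^2}\,dr\le10+10\int_0^\infty(1+r)^{\rho-2}\,dr\le\frac{20}{1-\rho}.
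$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u,v\in\mathcal S$. Since $|f_\epsilon|_\rho\le C|f|_\rho$ and \eqref{Op} passes to the limit $\epsilon\to0$, we may assume that $f\in C_0^\infty(\Xi)$.

\medskip\noindent
{\sl Step 1: decay away from the diagonal.} Put $\lambda=\jp\xi^\rho$ and $q=\lambda^{-4n}+|x-y|^{4n}$. Then $(\lambda^{-4n}+\Delta_\xi^{2n})E_\xi=qE_\xi$. Integration by parts in \eqref{Op} gives
\begin{equation}\label{decomp}
(\Op^A(f)u,v)=(2\pi)^{-n}\int(T_\xi u,v)\,d\xi,
\end{equation}
where $T_\xi$ has the kernel $E_\xi\,g_\xi$, with
$$
g_\xi(x,y)=(\lambda^{-4n}+\Delta_\xi^{2n})\Big[q^{-1}f\Big(\frac{x+y}2,\xi\Big)\Big].
$$
Let $|\alpha|\le2n$ and $|\beta|\le4n$. The function $q$ is the sum of a function of $\xi$ and a function of $x-y$. Since $|\partial_\xi^\beta\lambda^{-4n}|\le C\lambda^{-4n-|\beta|}$ and $\lambda^{-|\alpha|}|x-y|^{4n-|\alpha|}\le q$, we have
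$$
|\partial_{x,y}^\alpha\partial_\xi^\beta q|\le C\lambda^{|\alpha|-|\beta|}q .
$$
By the chain rule the same holds with $q^{-1}$ in place of $q$. Leibniz' rule now gives
\begin{equation}\label{g}
|\partial_{x,y}^\alpha g_\xi|\le C|f|_\rho\,\lambda^{|\alpha|-4n}q^{-1}\le C|f|_\rho\,\lambda^{|\alpha|}\jp{\lambda(x-y)}^{-4n},\qquad|\alpha|\le2n .
\end{equation}

\medskip\noindent
{\sl Step 2: insertion of the resolvents.} Let $\xi$ lie in the cone $\Sigma_1$, where $\Sigma_k=\{\xi:|\xi_k|=\max_j|\xi_j|\}$. Then $1\le\ell\le\lambda\le\sqrt n\,\ell$. Since $u=L_1\cdots L_nu_\xi$, and likewise for $v$,
$$
(T_\xi u,v)=(\widetilde T_\xi u_\xi,v_\xi),\qquad\widetilde T_\xi=L_n^*\cdots L_1^*\,T_\xi\,L_1\cdots L_n .
$$
By Lemma \ref{phase}, $\widetilde T_\xi$ has the kernel $E_\xi\,\widetilde g_\xi$, where $\widetilde g_\xi$ is obtained by applying to $g_\xi$, one after another, the $2n$ operators
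$$
1-i\ell^{-1}\big(D_{x_j}-G_j(x,y)\big),\qquad1-i\ell^{-1}\big(D_{y_j}+G_j(y,x)\big),\qquad j=1,\dots,n .
$$
Expand this product. Each derivative falling on $g_\xi$ comes with a factor $\ell^{-1}$, which compensates the factor $\lambda$ in \eqref{g}. Each term contains at most $2n$ factors of the form $\partial^\gamma G_j$, with $|\gamma|\le2n$, and these are bounded by \eqref{G}. With $K=(1+\|B\|_{2n})^{2n}|f|_\rho$ we obtain
$$
|\widetilde g_\xi(x,y)|\le CK\jp{x-y}^{2n}\jp{\lambda(x-y)}^{-4n}\le CK\jp{\ell(x-y)}^{-2n}.
$$
As $|E_\xi|=1$, Young's convolution inequality gives $\|\widetilde T_\xi\|\le CK\ell^{-n}$.

\medskip\noindent
{\sl Step 3: integration in $\xi$.} By the Cauchy--Schwarz inequality and Lemma \ref{square},
$$
\int_{\Sigma_1}|(T_\xi u,v)|\,d\xi\le CK\int_{\R^n}\ell^{-n}\|u_\xi\|\,\|v_\xi\|\,d\xi\le\frac{CK}{1-\rho}\,\|u\|\,\|v\| .
$$
Renumbering the coordinates gives the same bound on each $\Sigma_k$. These $n$ cones cover $\R^n$, so \eqref{bound} follows from \eqref{decomp}.
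\end{proof}

\begin{remark}
The theorem covers every class $S^0_{\rho,\delta}$ with $0\le\delta\le\rho\le1$ and $\delta<1$, since such a class is contained in $S^0_{\delta,\delta}$.
\end{remark}

\begin{remark}
In \cite[Theorem 3.1]{IMP} the estimate is stated with a number of derivatives $p(n)$ and a constant $c(n)$. Theorem \ref{main} allows $p(n)=4n$, whereas the number of derivatives used in the proof in \cite{IMP} grows as $\rho\to1$. The constant has to be read with $\rho$ and $B$ fixed; its dependence on $B$ is noted in \cite{AP}. The following examples show that neither dependence can be removed, however many derivatives are allowed.

\smallskip\noindent
{\it Dependence on $\rho$} (a variant of Ching's example \cite{Ch}). Let $A=0$ and $\rho=1-1/J$, with $J$ a positive integer. Take $\psi\in C_0^\infty(\R^n)$ supported in $|\xi|\le1/2$ and equal to $1$ for $|\xi|\le1/4$. With $e_1=(1,0,\dots,0)$, put
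$$
f(x,\xi)=\sum_{j=1}^Je^{i2^{j+1}x_1}\psi(2^{-j}\xi-e_1).
$$
The $j$-th term is supported where $2^{j-1}\le|\xi|\le3\cdot2^{j-1}$, and $2^{j(1-\rho)}\le2$. So each seminorm of $f$ in $S^0_{\rho,\rho}$ is bounded independently of $J$. If $\mathcal Fu$ is supported in $|\xi|\le1/2$, then $\Op^0(f)u=\sum_je^{i2^{j+1}x_1}u$, which has norm $\sqrt J\,\|u\|$.

\smallskip\noindent
{\it Dependence on $B$.} Let $n=2$, $\rho=0$ and $A=\frac b2(-x_2,x_1)$ with $b\ge1$. Take $\phi\in C_0^\infty(\R^2)$ equal to $1$ on $[-1,1]^2$, and put
$$
f(\xi)=b\int e^{-iz\cdot\xi+ibz_1z_2/2}\phi(z)\,dz .
$$
Up to a numerical factor, $f$ is the convolution of $\mathcal F\phi$ with $e^{-2i\xi_1\xi_2/b}$. So $f$ and each of its derivatives are bounded independently of $b$. Apart from the unimodular factors $e^{ibx_1x_2/2}$ and $e^{iby_1y_2/2}$, the kernel of $\Op^A(f)$ is $b\,e^{-ibx_1y_2}\phi(x-y)$. Testing it on the indicator functions of $x\in[0,1]^2$ and $y\in[0,1]\times[0,1/b]$ gives $\|\Op^A(f)\|\ge\sqrt b\,\cos1$.
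\end{remark}

\end{document}
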